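# NECESSARY AND SUFFICIENT CONDITIONS FOR THE TAIL OF THE INVARIANT MEASURE OF A CRITICAL AFFINE RECURSION

Claude

*Autonomous unpublished manuscript*

We study invariant Radon measures $\nu$ of the recursion $X_n=A_nX_{n-1}+B_n$ on $\mathbb R^d$, with $A_n>0$, when the random walk $\log(A_1\cdots A_n)$ oscillates. No moment is assumed. We give a necessary and sufficient condition for $\nu$ to be bounded on dyadic annuli and to grow like the renewal function of the ladder heights. If $\log A_1$ is nonarithmetic and centered with finite variance, then $\nu$ behaves at infinity like $dx/x$ if and only if $\mathbb E(\log^+|B_1|)^2<\infty$. We identify the limiting constants, and we find the precise tail when $\log A_1$ is attracted to a stable law of index in $(1,2]$.

**1. Introduction.** Let $(B_n,A_n)$ be independent copies of a pair $(B,A)\in\mathbb R^d\times(0,\infty)$ with law $\mu$, and let
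$$X_n=A_nX_{n-1}+B_n.$$
A Radon measure $\nu$ is *invariant* if $\nu(f)=\mathbb E\int f(Ax+B)\,\nu(dx)$ for all measurable $f\ge0$. When $\mathbb E\log A<0$, the invariant measure is typically a probability with a power tail, by Kesten's theorem [10].

In the critical case $\mathbb E\log A=0$, Babillot, Bougerol and Elie [3] proved existence and uniqueness of an infinite invariant measure under the condition
$$\mathbb E(|\log A|+\log^+|B|)^{2+\varepsilon}<\infty .\tag{1.1}$$
For $d=1$ they described its tail up to slowly varying functions. Buraczewski [6, Theorem 2.2] showed that these functions are constant: for $0<\alpha<\beta$,
$$\nu((\alpha z,\beta z])\to C_+\log\frac\beta\alpha,\qquad \nu((-\beta z,-\alpha z])\to C_-\log\frac\beta\alpha\qquad(z\to\infty).\tag{1.2}$$
His hypotheses include $\mathbb E[A^\delta+A^{-\delta}+|B|^\delta]<\infty$ and a spread-out law of $A$. Brofferio, Buraczewski and Damek [5] removed the smoothness and treated $\mathbb R^d$, and Kolesko [11] treated similarities. Brofferio and Buraczewski [4] obtained (1.2) under (1.1) and nonarithmeticity, also for asymptotically linear maps. To our knowledge, theirs is the best available result on (1.2). Alsmeyer and Iksanov [1] later proved existence and uniqueness for $B\geq0$ in situations where (1.1) fails, which raises the question of the tail in those situations. The recent papers [2, 9] concern matrix coefficients.

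The purpose of this paper is to replace sufficient conditions by exact ones. When $\log A$ has finite variance, the answer is that (1.2) is equivalent to $\mathbb E(\log^+|B|)^2<\infty$ (Theorem 2.4). This follows from a criterion valid for every oscillating walk, in which $\log z$ is replaced by $U(\log z)$, where $U$ is the renewal function of the ascending ladder heights (Theorem 2.2). The same criterion decides the behavior on annuli when the ladder heights have finite mean, and when $\log A$ is attracted to a stable law of index greater than one (Theorem 2.3). One regime is left open; it is described in Remark 2.6.

Section 2 contains the statements. In Section 3 we construct $\nu$ from an expanding recursion and prove uniqueness. Sections 4, 5 and 6 contain the proofs of Theorems 2.2, 2.3 and 2.4.

## 2. Random difference equation $X_n=A_nX_{n-1}+B_n$.

2.1. *Main theorems.* Write $g_nx=A_nx+B_n$, $X_n^x=g_n\cdots g_1x$ and $R_n=g_1\cdots g_n$. Put
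$$\xi=\log A,\qquad \eta=\log|B|\in[-\infty,\infty),\qquad S_n=\xi_1+\dots+\xi_n .$$
We call $\xi$ *nonarithmetic* if it is not carried by $h\mathbb Z$ for any $h>0$. Throughout the paper we assume
$$\limsup_n S_n=+\infty\quad\text{and}\quad\liminf_nS_n=-\infty\quad\text{a.s.},\tag{2.1}$$
$$\mathbb P(Ax+B=x)<1\quad\text{for every }x\in\mathbb R^d.\tag{2.2}$$
Condition (2.1) holds if $\mathbb E\xi=0$ and $A\not\equiv1$. For comparison, here is the known result.

THEOREM 2.1 ([3, 4]). *Let $d=1$, let $\xi$ be centered and nonarithmetic, and assume (1.1). Then there is a nonzero invariant Radon measure, unique up to a factor. It satisfies (1.2), and $C_+>0$ if its support is unbounded above.*

Let $0=T_0<T_1<\cdots$ be the strict ascending ladder epochs of $S_n$, and $0=L_0<L_1<\cdots$ the weak descending ones. Put $T=T_1$, $L=L_1$ and
$$U=\sum_{j\ge0}\mathbb P(S_{T_j}\in\cdot),\qquad V=\sum_{j\ge0}\mathbb P(-S_{L_j}\in\cdot),\qquad m=\mathbb ES_T\in(0,\infty].$$
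We write $U(t)=U([0,t])$ and $V(t)=V([0,t])$; both vanish for $t<0$. For $y,t\ge0$ define
$$\psi(y)=\mathbb E\big[U(y-\xi)\min(1,|B|e^{-y})\big],\qquad \Psi(t)=\int_{[0,t]}\int_{[0,\infty)}\psi(t-u+v)\,V(dv)\,U(du).$$
Our criterion is
$$\lim_{t\to\infty}\Psi(t)/U(t)=0.\tag{C}$$
It is implied by the moment condition
$$\mathbb E\big[U(\log^+(|B|/A))\,V(\log^+|B|)\big]<\infty\tag{M}$$
(Lemma 3.2). Finally, let $D_t=\{x:e^t<|x|\le e^{t+1}\}$.

THEOREM 2.2. *Condition (C) holds if and only if there is an invariant Radon measure $\nu$ such that*
$$\nu\{|x|\le e^t\}\sim U(t)\quad(t\to\infty)\qquad\text{and}\qquad\sup_t\nu(D_t)<\infty.\tag{2.3}$$
*In this case every invariant Radon measure is a multiple of $\nu$.*

The limiting directions are described by two perpetuities. Define the i.i.d. blocks
$$\zeta_j=g_{L_j}\cdots g_{L_{j-1}+1},\qquad \gamma_j=g_{T_{j-1}+1}\cdots g_{T_j}.$$
Under (M), the limits $\lim_j\zeta_1\cdots\zeta_j0$ and $\lim_j\gamma_1^{-1}\cdots\gamma_j^{-1}0$ exist a.s. (Lemma 3.4). Let $Z$ and $W$ be independent random vectors with these two laws.

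THEOREM 2.3. *Let $\xi$ be nonarithmetic.*

(a) *Suppose $m<\infty$. An invariant Radon measure satisfying*
$$\lim_{z\to\infty}\nu\{\alpha z<|x|\le\beta z\}=c\log(\beta/\alpha)\qquad(0<\alpha<\beta)\tag{2.4}$$
*for some $c\in(0,\infty)$ exists if and only if (C) holds, and (C) is equivalent to*
$$\int\psi\,dV<\infty\quad\text{and}\quad\lim_{t\to\infty}tV(t)\,\mathbb P(|B|>e^t)=0.\tag{2.5}$$
*With the normalization (2.3), $c=1/m$.*

(b) *Suppose $m<\infty$ and (M). Then $Z\ne W$ a.s., and for $h\in C_c(\mathbb R^d\setminus\{0\})$ the measure $\nu$ of Theorem 2.2 satisfies*
$$\lim_{z\to\infty}\int h(x/z)\,\nu(dx)=\frac1m\,\mathbb E\int_0^\infty h\Big(r\frac{Z-W}{|Z-W|}\Big)\frac{dr}r .$$
*For $d=1$ this gives (1.2) with*
$$C_+=\frac{\mathbb P(Z>W)}m,\qquad C_-=\frac{\mathbb P(Z<W)}m,$$
*and $C_+>0$ if and only if the support of $\nu$ is unbounded above.*

(c) *Suppose $\xi$ is centered and attracted to a stable law of index $p\in(1,2]$, and let $\rho=\lim_n\mathbb P(S_n>0)$. Then (C) holds if and only if there is an invariant Radon measure satisfying*
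$$\nu\{\alpha z<|x|\le\beta z\}\sim p\rho\,\frac{U(\log z)}{\log z}\,\log\frac\beta\alpha\qquad(0<\alpha<\beta,\ z\to\infty).\tag{2.6}$$

THEOREM 2.4. *Let $\mathbb E\xi=0$ and $0<\mathbb E\xi^2<\infty$. Then $m<\infty$, and the following are equivalent:*

(i) $\mathbb E(\log^+|B|)^2<\infty$;

(ii) *condition (M)*;

(iii) *condition (C)*;

(iv) *some nonzero invariant Radon measure satisfies* $\sup_t\nu(D_t)<\infty$.

*In particular, for $d=1$ and nonarithmetic $\xi$, a nonzero invariant Radon measure satisfying (1.2) exists if and only if* (i) *holds.*

REMARK 2.5. Theorem 2.4 shows that the hypotheses for existence and uniqueness do not suffice for (1.2). Take $\xi$ as in that theorem and an independent $B>0$ with $\mathbb P(\log B>t)\sim(t^2\log t)^{-1}$. By [1, Theorem 1.1] there is a unique invariant measure, but its masses $\nu(D_t)$ are unbounded.

On the other hand, $\xi$ need not have finite variance. If $|B|\le \mathrm{const}\cdot(1+A)$, then (M) holds for *every* oscillating walk, by (3.5) below. For such $B$ and nonarithmetic $\xi$, (2.4) holds if and only if $m<\infty$, because $U(t)/t\to1/m$. By (3.6), $\mathbb E(\xi^+)^2<\infty$ is enough for $m<\infty$.

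REMARK 2.6. For nonarithmetic $\xi$, any two of the properties (2.4), (C) and $m<\infty$ imply the third. However, (2.4) can hold when both of the others fail. Let $\mu$ correspond to $B=1$ and centered Gaussian $\xi$. Its invariant measure is also invariant for $\sum_{n\geq1} p_n\mu^{*n}$, for any probability weights $p_n$. If $\sum\sqrt n\,p_n<\infty=\sum np_n$, the new $\xi$ is symmetric and integrable with infinite variance, and (3.6) forces $m=\infty$. We do not characterize (2.4) in the regime where $m=\infty$ and (C) fails.

2.2. *Sketch of the proof.* The ratio $\Psi(t)/U(t)$ is the mean of $\sum_k\min(1,e^{S_{k-1}-t}|B_k|)$ when the walk is conditioned to stay below $t$. Integral tests of this type for conditioned walks appear, for instance, in [7].

We start from the ladder representation of $\nu$ in [3] and apply duality, as was done for upper bounds in [5] and for the reflected random walk in [4]. This exhibits $\nu$ as the potential of the expanding recursion $\gamma_j\cdots\gamma_1Z$. The main point is that this potential can be bounded with no moment assumption, despite possible cancellations between $Ax$ and $B$ (Lemma 3.3). Under (C) the translations are negligible, and renewal theory gives the asymptotics.

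For necessity we replace the Poisson equation of [6] by a Poisson *inequality* for the walk killed outside a half-line. Its source term is a positive multiple of $\psi$, up to harmless errors.

## 3. Ladder decomposition.

The letters $C,c$ denote positive constants that may change from line to line.

3.1. *Classical results.* We use standard renewal and fluctuation theory [8, Chapters XI and XII]. The functions $U$ and $V$ tend to infinity, are at least $1$ at the origin, and satisfy
$$U([s,s+t])\le U(t),\qquad V([s,s+t])\le V(t)\qquad(s\in\mathbb R,\ t\ge0).\tag{3.1}$$
Hence they are subadditive and $O(1+t)$, and $U(t+s)\sim U(t)$ for fixed $s$.

Reversing $(g_1,\dots,g_n)$ exchanges $\{L>n\}$ with $\{n\in\{T_j\}\}$, and $\{T>n\}$ with $\{n\in\{L_j\}\}$. Therefore
$$U=\sum_{n\ge0}\mathbb P(L>n,\,S_n\in\cdot),\qquad V=\sum_{n\ge0}\mathbb P(T>n,\,-S_n\in\cdot).\tag{3.2}$$
For functions on $[0,\infty)$ let $K\varphi(t)=\mathbb E[\varphi(t-\xi);\xi\le t]$ and $\mathcal G=\sum_{n\ge0}K^n$. Splitting the path at the first time it attains its maximum gives
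$$\mathcal G\varphi(t)=\int_{[0,t]}\int\varphi(t-u+v)\,V(dv)\,U(du).\tag{3.3}$$
Thus $\Psi=\mathcal G\psi$, and $\mathcal G\mathbf 1_{[0,R]}(t)\le U(t)V(R)$. By (3.2) and (2.1),
$$KU=U,\qquad K^n1\to0,\qquad\mathcal G(1-K1)=1.\tag{3.4}$$
The identities $KU(0)=U(0)$ and $\int\mathbb P(\xi>v)V(dv)=\mathbb P(T<\infty)=1$ give
$$\mathbb EU(\xi^-)+\mathbb EV(\xi^+)<\infty.\tag{3.5}$$
Since $m=\mathbb E\int(\xi-v)^+V(dv)$, we also have
$$\tfrac14\mathbb E[\xi^+V(\xi^+)]\le m\le\mathbb E[\xi^+V(\xi^+)].\tag{3.6}$$

LEMMA 3.1. *If $\varphi\ge0$ and $\sum_{n\geq0}\sup_{[n,n+1]}\varphi<\infty$, then $\mathcal G\varphi$ is finite and $\mathcal G\varphi(t)=o(U(t))$.*

PROOF. By (3.1) and (3.3), $\mathcal G\mathbf 1_{[n,n+1]}(t)\le V(1)\min(U(t),U(n+1))$. Divide by $U(t)$ and use dominated convergence. $\square$

Put
$$I=\int\psi\,dV,\qquad \hat I=\mathbb E\int V(u+\xi)\min(1,e^{\eta-\xi-u})\,U(du).$$
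Since $\psi(t+v)\ge e^{-t}\psi(v)$ and $U(\{0\})=1$, we have
$$I\le e^t\Psi(t)\qquad(t\ge0).\tag{3.7}$$

LEMMA 3.2. (a) *Condition (M) implies (C) and $\hat I<\infty$.*

(b) *Condition (C) implies $I<\infty$ and $U(t)V(t)\,\mathbb P(\eta>t,\xi\le t/2)\to0$.*

(c) *If $m<\infty$, then (C) is equivalent to (2.5).*

PROOF. Let $J(w)=\int\psi(w+v)V(dv)$, so that $\Psi(t)=\int_{[0,t]}J(t-u)U(du)$. By (3.1), condition (C) holds whenever $J$ is bounded and tends to zero.

(a) Subadditivity gives, for $B\neq0$,
$$U(y-\xi)\min(1,e^{\eta-y})\le C\,U((\eta-\xi)^+)\,e^{-(y-\eta)^+/2}.$$
Moreover, $\int e^{-(v-\eta)^+/2}V(dv)\le CV(\eta^+)$. By (M) and dominated convergence, $J$ is bounded and tends to zero. Exchanging $U$ with $V$, and $(\xi,\eta)$ with $(-\xi,\eta-\xi)$, gives $\hat I<\infty$.

(b) The first claim follows from (3.7). Restricting the integral defining $\Psi(7t/8)$ to $u,v\le t/8$ gives
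$$\Psi(7t/8)\ge U(t/8)V(t/8)U(t/4)\,\mathbb P(\eta>t,\xi\le t/2).$$
The second claim follows by subadditivity.

(c) Now $U(t)\asymp1+t$, and $tV(t)\mathbb P(\xi>t/2)\to0$ by (3.6). So (C) implies (2.5) by (b).

Conversely, assume (2.5). Since $U(w+v-\xi)\le U(v-\xi)+U(w)$,
$$J(w)\le\mathbb E\int U(v-\xi)\min(1,e^{\eta-w-v})V(dv)+CU(w)\big(e^{-w/2}+\mathbb E[V(\eta);\eta>w/2]\big).$$
The first term is at most $I$ and tends to zero. For the second, write
$$s\,\mathbb E[V(\eta);\eta>s]\le sV(s)\mathbb P(\eta>s)+\int_{(s,\infty)}v\,\mathbb P(\eta\ge v)\,V(dv).$$
The integrand is at most $C\psi(v)+v\mathbb P(\xi>v/2)$, which is $V$-integrable by (2.5) and (3.6). So the right side is finite and tends to zero. Hence $J$ is bounded and tends to zero. $\square$

3.2. *The expanding recursion.* Write $\gamma_jx=a_jx+b_j=a_j(x+c_j)$ and $H_j=\log a_j=S_{T_j}-S_{T_{j-1}}>0$. Define
$$Y_j^x=\gamma_j\cdots\gamma_1x,\qquad\Gamma(x,f)=\sum_{j\ge0}\mathbb Ef(Y_j^x).$$
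Because the blocks are i.i.d., and by duality,
$$\Gamma(x,f)=\sum_{j\ge0}\mathbb Ef(R_{T_j}x)=\mathbb E\sum_{n<L}f(X_n^x).\tag{3.8}$$

The map $\gamma_1$ has no almost sure fixed point. Indeed, suppose $\gamma_1x=x$ a.s. Considering $\{T=1\}$ shows that $g_1x=x$ a.s. on $\{\xi_1>0\}$. Given any value of $g_1$, the steps $\xi_2,\dots,\xi_T$ are all positive with positive probability, and then $\gamma_1x=g_1x$. This contradicts (2.2). The same argument shows that $H_1$ is nonarithmetic if $\xi$ is.

The next lemma uses only (2.1) and (2.2).

LEMMA 3.3. (a) *$\mathbb P(\inf_j|Y_j^x|\le|x|^{3/4})\to0$ as $|x|\to\infty$.*

(b) *$\sup_{x,t}\Gamma(x,D_t)<\infty$.*

(c) *$\Gamma(x,D)\le U(\log\operatorname{diam}D)+C$ for all $x$ and all bounded Borel sets $D$.*

PROOF. Fix $0<\varepsilon<\mathbb E\min(H_1,1)$ and let $\Sigma_j=\sum_{i\le j}(H_i-\varepsilon)$. Then $\Sigma_j\to\infty$ a.s., and $N=\sum_{j\geq0}\mathbb P(\Sigma_j\le1)$ is finite. Choose $r\ge2$ with $1-1/r\ge e^{-\varepsilon}$. For $x\ne0$ put $y_j=\log|Y_j^x|$ and
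$$\tau=\inf\{j\ge0:\ r^{-1}|Y_j^x|\le|c_{j+1}|\le r|Y_j^x|\}.$$
For $j<\tau$ we have $y_{j+1}-y_j\ge H_{j+1}-\varepsilon$. The event $\{\tau\ge j\}$ depends only on $\gamma_1,\dots,\gamma_j$. Starting afresh at the first visit to $(s,s+1]$, we obtain
$$\mathbb E\,\#\{j\le\tau:\ s<y_j\le s+1\}\le N\qquad(s\in\mathbb R).\tag{3.9}$$
Consequently,
$$\mathbb P(\tau<\infty,\,y_\tau>s)\le N\sum_{k\ge0}\mathbb P\big(\log|c_1|-s-k\in[-\log r,1+\log r]\big)\le C\,\mathbb P(|c_1|\ge e^s/r).$$
On $\{\inf_j\Sigma_j>-M\}$ we have $\inf_{j\le\tau}y_j>y_0-M$. Thus, for $M>0$,
$$\mathbb P\big(\tau<\infty\text{ or }\inf_jy_j\le y_0-M\big)\le\mathbb P(\inf_j\Sigma_j\le-M)+C\,\mathbb P(|c_1|\ge e^{y_0-M}/r).\tag{3.10}$$
Taking $M=y_0/4$ proves (a).

Now fix $M$ and $t_0$ so that the right side of (3.10) is at most $1/2$ for $y_0\ge t_0$. For $t\ge t_0$ let $\Gamma_n^*=\sup_x\sum_{j\le n}\mathbb P(Y_j^x\in D_t)$. The supremum may be restricted to $x\in D_t$. By (3.9) and the Markov property at $\tau+1$, we get $\Gamma_n^*\le N+\Gamma_n^*/2$. Hence $\Gamma(x,D_t)\le2N$.

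Next let $E$ be a ball centered at $0$. By (3.10), there is a larger ball $E'$ such that the chain started outside $E'$ avoids $E$ with probability at least $1/2$. The support of $\gamma_1$ contains two strictly expanding maps with distinct fixed points. Every $x\in E'$ is at least half their distance from one of these points, so a fixed power $n$ of the corresponding map sends $x$ far outside $E'$. By continuity, $\mathbb P(Y_n^x\notin E')\ge\delta>0$ uniformly on $E'$. From any starting point, therefore, the chain makes no visit to $E$ after time $n$ with probability at least $\delta/2$. It follows that $\sup_x\Gamma(x,E)<\infty$, which completes (b).

A unit ball is covered by a bounded number of the sets $D_t$ and $\{|y|\le1\}$. So $\Gamma(x,\{y:|y-x|\le1\})\le C$ for all $x$. To prove (c), count the visits of $R_{T_j}x=\gamma_1\cdots\gamma_jx$ to $D$. Those with $a_1\cdots a_j\le\operatorname{diam}D$ contribute at most $U(\log\operatorname{diam}D)$. Let $j$ be the first other visit. A visit at time $j+i$ forces
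$$|\gamma_{j+1}\cdots\gamma_{j+i}x-x|\le\frac{\operatorname{diam}D}{a_1\cdots a_j}\le1,$$
and the expected number of such $i\geq0$ is at most $C$. $\square$

3.3. *Existence and uniqueness.*

LEMMA 3.4. *If $I<\infty$, then $\zeta_1\cdots\zeta_j0$ converges a.s. If $\hat I<\infty$, then $\gamma_1^{-1}\cdots\gamma_j^{-1}0$ converges a.s.*

PROOF. We have
$$\zeta_1\cdots\zeta_j0=\sum_{i\le j}e^{S_{L_{i-1}}}\sum_{L_{i-1}<k\le L_i}e^{S_{L_i}-S_k}B_k.$$
Truncate the norm of each term at $1$. By independence of the blocks, the expected sum of all truncated terms is
$$\int\mathbb E\sum_{k=1}^L\min(1,e^{-v+S_L-S_k}|B_k|)\,V(dv)=\mathbb E\sum_{k=1}^L\sum_{j\ge1}\min(1,e^{S_{L_j}-S_k}|B_k|).$$
On $\{k\le L\}$, the times $L_j$, $j\ge1$, are exactly those weak descending ladder epochs $n\geq k$ of $(S_n-S_k)_{n\ge k}$, the zeroth included, at which $S_n\le0$. Given $g_1,\dots,g_k$, the inner sum therefore has mean $\int\mathbf 1_{\{v\ge S_k\}}\min(1,e^{-v}|B_k|)V(dv)$. Summing over $k$ with (3.2) gives $I$. So the series converges absolutely a.s.

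For the second limit,
$$\gamma_1^{-1}\cdots\gamma_j^{-1}0=-\sum_{i\le j}e^{-S_{T_{i-1}}}\sum_{T_{i-1}<k\le T_i}e^{S_k-S_{T_i}}B_k/A_k .$$
The same computation, with the two ladder processes exchanged, bounds the truncated sum by $\hat I$. $\square$

PROPOSITION 3.5. *Suppose $I<\infty$, and let $\lambda$ be the law of $Z$. Then*
$$\nu(f)=\int\Gamma(x,f)\,\lambda(dx)\tag{3.11}$$
*is an invariant Radon measure with $\sup_t\nu(D_t)<\infty$ and $\nu\{|x|\le e^t\}\le U(t)+C$. Every invariant Radon measure is a multiple of $\nu$.*

PROOF. The bounds follow from Lemma 3.3. The law $\lambda$ is invariant for $x\mapsto\zeta_1x=X_L^x$. In the last expression of (3.8), one step of the chain removes the term $n=0$ and adds the term $n=L$. Both integrate to $\lambda(f)$, so $\nu$ is invariant.

For uniqueness we use an ergodic argument in the spirit of [3]; it does not need local contractivity. Let $\nu'\ne0$ be an invariant Radon measure. Choose a ball $D$ with $\nu'(D)>0$, and put $C_D=\sup_x\Gamma(x,D)\in[1,\infty)$. We claim that for every $x$ and every $0\le f\in C_c(\mathbb R^d)$, almost surely,
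$$\liminf_j\frac1j\sum_{n<L_j}f(X_n^x)\ge\nu(f),\qquad\liminf_j\frac1j\sum_{n<L_j}\mathbf 1_D(X_n^x)\le C_D.\tag{3.12}$$

Given the past, each block contributes at most $C_D$ in mean to the second sum. By Fatou's lemma, the second lower limit has conditional mean at most $C_D$ given any finite number of blocks. Martingale convergence gives the second inequality.

For the first, extend the i.i.d. blocks to all integer indices and let $Z_j=\lim_i\zeta_j\cdots\zeta_{j-i}0$. Then $X_{L_j}^{Z_0}=Z_j$, and the pairs formed by $Z_j$ and the next block are stationary and ergodic. Keep only the first $N$ terms of each block. By Birkhoff's theorem, the resulting averages for $X^{Z_0}$ converge to $\int\mathbb E\sum_{n<L\wedge N}f(X_n^y)\,\lambda(dy)$. The averages for $X^x$ have the same limit, because $|X_n^x-X_n^{Z_0}|=e^{S_n}|x-Z_0|$, $S_{L_j}\to-\infty$, the variables $\max_{0\le k<N\wedge(L_{j+1}-L_j)}(S_{L_j+k}-S_{L_j})$ are i.i.d., and $f$ is bounded and uniformly continuous. Letting $N\to\infty$ proves (3.12).

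The map $(x,g_1,g_2,\dots)\mapsto(g_1x,g_2,\dots)$ preserves $\nu'\otimes\mu^{\otimes\mathbb N}$. If $0\le\theta<\nu(f)/C_D$, then by (3.12) some ergodic sum of $f-\theta\mathbf 1_D$ is positive at almost every point. Hopf's maximal ergodic theorem [12] states that an integrable function with this property has nonnegative integral. Hence $\nu'\ge C_D^{-1}\nu'(D)\,\nu$.

Let $c^*$ be the largest constant with $\nu'\ge c^*\nu$. Then $\nu'-c^*\nu$ is an invariant Radon measure that dominates no positive multiple of $\nu$. By what we have just proved, it is zero. $\square$

## 4. Proof of Theorem 2.2.

For a measure $\nu$ write $F(t)=\nu\{|x|\le e^t\}$. Put $\Delta_n=\sum_{k\le n}e^{S_{k-1}}|B_k|$, so that $|R_nx-e^{S_n}x|\le\Delta_n$.

LEMMA 4.1. *For $t\geq0$,*
$$\sum_{j\ge0}\mathbb P(S_{T_j}\le t,\ \Delta_{T_j}>e^t/2)\le2\Psi(t).$$

PROOF. The left side is at most
$$2\sum_{k\ge1}\mathbb E\big[\min(1,e^{S_{k-1}-t}|B_k|)\ \#\{j:T_j\ge k,\ S_{T_j}\le t\}\big].$$
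The count vanishes unless $\max_{i\le k}S_i\le t$. Each $T_j\ge k$ is a ladder epoch of $(S_n-S_k)_{n\ge k}$, so the count has conditional mean at most $U(t-S_k)$. The $k$th term is therefore at most $K^{k-1}\psi(t)$. $\square$

PROPOSITION 4.2. *Let $\nu$ be an invariant Radon measure with $\sup_t\nu(D_t)<\infty$. Suppose that $\liminf_{t\to\infty} F(t)/U(t)>0$ and $\kappa=\limsup_{t\to\infty} F(t)/U(t)<\infty$. Then $\Psi$ is finite, and for some $c>0$,*
$$c\,\Psi(t)\le\kappa U(t)-F(t)+o(U(t)).$$

PROOF. Let $f(t)=\int(1-|x|e^{-t})^+\nu(dx)$. The bound on annuli gives $0\le F-f\le C$. By invariance, $\mathbb Ef(t-\xi)-f(t)=\mathbb E\Lambda$, where
$$\Lambda=\int\big[(1-|Ax|e^{-t})^+-(1-|Ax+B|e^{-t})^+\big]\nu(dx).$$
We bound $\Lambda$ from below in terms of $r=|B|e^{-t}$. If $r=0$, then $\Lambda=0$.

If $r\ge2$, the second term of the integrand is supported in $\{|B|/2\le|Ax|\le3|B|/2\}$. This set has mass at most $C$, so $\Lambda\ge F(t-\xi)-C$.

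If $0<r<2$, the integrand is at least $\min(1,7r/8)-r/8\ge3r/8$ on $\{|Ax|\le|B|/8\}$. It is at least $-r$ everywhere, and it vanishes on $\{|Ax|>3e^t\}$. The region between these two sets has mass at most $C(1+\log^+(1/r))$.

Put $\omega(s)=(1+s)e^{-s}\mathbf 1_{\{s\ge0\}}$, with $\omega(\infty)=0$. In all cases,
$$\Lambda\ge\min(1,r)\big(\tfrac38F(t-\xi)-C\big)-C\omega(t-\eta).$$
Choose $M,c>0$ such that $\frac38F(y)-C\ge cU(y)$ for $y\ge M$. Then
$$\Lambda\ge c\min(1,r)U(t-\xi)-C\mathbf 1_{\{\xi>t-M\}}-C\omega(t-\eta).$$
Take expectations and use $\mathbb Ef(t-\xi)\le Kf(t)+f(0)\mathbb P(\xi>t)$. We obtain the Poisson inequality
$$c\,\psi\le Kf-f+C(1-K1)+C\varphi\qquad\text{on }[0,\infty),\tag{4.1}$$
where $\varphi(t)=\mathbb P(t-M<\xi\le t)+\mathbb E\omega(t-\eta)$. This function satisfies the hypothesis of Lemma 3.1.

Since $f\le CU$ on $[0,\infty)$, all $K^nf$ are finite. Applying $\sum_{n<N}K^n$ to (4.1) and using (3.4) gives
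$$c\sum_{n<N}K^n\psi(t)\le K^Nf(t)-f(t)+C+C\mathcal G\varphi(t).$$
For every $\varepsilon>0$ we have $f\le(\kappa+\varepsilon)U+C_\varepsilon$. So (3.4) yields $\limsup_NK^Nf(t)\le\kappa U(t)$. Let $N\to\infty$ and apply Lemma 3.1. $\square$

PROOF OF THEOREM 2.2. If (2.3) holds, Proposition 4.2 with $\kappa=1$ gives (C).

Conversely, assume (C). Then $I<\infty$, and Proposition 3.5 gives everything except the lower bound on $F$. Take $Z$ independent of $(g_n)$. By (3.8) and Lemma 4.1, for every $M>0$,
$$F(t)=\sum_j\mathbb P(|R_{T_j}Z|\le e^t)\ge\mathbb P(|Z|\le e^M/2)\,U(t-M)-2\Psi(t).$$
Divide by $U(t)$, and let first $t$ and then $M$ tend to infinity. $\square$

## 5. Proof of Theorem 2.3.

5.1. *Ladder heights with finite mean.* Assume $m<\infty$, so that $U(t)\sim t/m$. Summing over annuli shows that (2.4) implies (2.3) for a multiple of $\nu$, and hence (C). The equivalence of (C) and (2.5) is Lemma 3.2(c). From now on assume (C), and let $\nu$ be given by (3.11).

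LEMMA 5.1. *As $t\to\infty$, $t\,\mathbb P(|b_1|>e^t)\to0$.*

PROOF. For $i\le j$ we have $|b_i|\le\Delta_{T_j}$. Let $n=\lfloor t/(4m)\rfloor$, and keep the terms $n\le j\le2n$ in Lemma 4.1:
$$n\Big[\mathbb P\big(\max_{i\le n}|b_i|>e^t\big)-\mathbb P(S_{T_{2n}}>t)\Big]\le2\Psi(t)=o(t).$$
The second probability tends to zero by the law of large numbers. Hence so does the first, and the lemma follows by independence. $\square$

Fix $h\in C_c(\mathbb R^d\setminus\{0\})$ and put $h_t(x)=h(e^{-t}x)$. By Lemma 3.3(b), $\Gamma(x,|h_t|)\le C$ for all $x$ and $t$.

LEMMA 5.2. *As $t\to\infty$, uniformly in $e^{t/2}<|x|\le e^{3t/4}$,*
$$\Gamma(x,h_t)=\frac1m\int_0^\infty h\Big(r\frac x{|x|}\Big)\frac{dr}r+o(1).$$

PROOF. Let $N=\lceil2t/m\rceil$ and $\tau=\inf\{j\geq1:|b_j|>e^{t/8}\}$. The event $\mathcal E=\{\tau>N,\ S_{T_N}\ge t\}$ has probability tending to one, by Lemma 5.1 and the law of large numbers. For $j\le N$ with $j<\tau$,
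$$|e^{-S_{T_j}}Y_j^x-x|\le Ne^{t/8}\le Ne^{-3t/8}|x|.$$
By uniform continuity of $h$ and (3.1), replacing $Y_j^x$ with $e^{S_{T_j}}x$ in the terms $j<\tau\wedge N$ changes the expected sum by $o(1)$.

On $\mathcal E$ we have $|Y_N^x|\ge e^{3t/2}/2$ for large $t$. By the Markov property and Lemma 3.3(a),(b), the terms $j\ge\tau\wedge N$ contribute at most
$$C\,\mathbb P(\mathcal E^c)+\sup_{|y|\ge e^{3t/2}/2}\Gamma(y,|h_t|)=o(1).$$
For the sequence $e^{S_{T_j}}x$, the same terms contribute at most $C\,\mathbb P(\mathcal E^c)$. Hence
$$\Gamma(x,h_t)=\int h(e^{u-t}x)\,U(du)+o(1).$$
Now $t-\log|x|\ge t/4$, and $H_1$ is nonarithmetic. The key renewal theorem gives the claim. It applies uniformly in $x/|x|$, by equicontinuity. $\square$

PROOF OF THEOREM 2.3(a) AND (b). Start the chain $Y$ at $Z$, taken independent of $(\gamma_j)$, and let $\sigma=\inf\{j:|Y_j|>e^{t/2}\}$. Then $\mathbb E\sigma\le F(t/2)=O(t)$. The probability that $H_j>t/8$ or $|b_j|>e^{t/8}$ for some $1\le j\le\sigma$ is at most
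$$\mathbb E\sigma\,\big(\mathbb P(H_1>t/8)+\mathbb P(|b_1|>e^{t/8})\big)=o(1).$$
Thus $\mathbb P(|Y_\sigma|\le e^{3t/4})\to1$. For large $t$, the function $h_t$ vanishes at $Y_j$ for $j<\sigma$. By Lemma 5.2,
$$\nu(h_t)=\mathbb E\Gamma(Y_\sigma,h_t)=\frac1m\,\mathbb E\int_0^\infty h\Big(r\frac{Y_\sigma}{|Y_\sigma|}\Big)\frac{dr}r+o(1).\tag{5.1}$$
Taking radial $h$ gives (2.4) with $c=1/m$. This proves (a).

Under (M), realize $W$ as $\lim_i\gamma_1^{-1}\cdots\gamma_i^{-1}0$, and let $W_j=\lim_i\gamma_{j+1}^{-1}\cdots\gamma_{i}^{-1}0$. Then $W_j$ has the law of $W$, is independent of $Y_j^x$, and
$$Y_j^x-W_j=e^{S_{T_j}}(x-W).\tag{5.2}$$
Consequently, $\mathbb P(W=x)\le\mathbb P(|Y_j^x|\le R)+\mathbb P(|W|>R)$. The first term tends to zero as $j\to\infty$, by Lemma 3.3(c). So $W$ has no atoms, and $Z\ne W$ a.s.

Next,
$$e^{-S_{T_j}}Y_j=Z-\gamma_1^{-1}\cdots\gamma_j^{-1}0\to Z-W\quad\text{a.s.},$$
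and $\sigma\to\infty$ as $t\to\infty$. Thus (5.1) gives the stated limit.

Finally, let $d=1$ and suppose that $\operatorname{supp}\nu$ is unbounded above. Choose $R$ with $\mathbb P(W<R)>0$, and then $j$ with $\mathbb P(Y_j>R)>0$. By (5.2), $\mathbb P(Z>W)=\mathbb P(Y_j>W_j)>0$. The converse is immediate. $\square$

5.2. *The stable case.* Assume the hypotheses of (c). We use two classical results.

First, $U$ is regularly varying with index $p\rho\in(0,1]$; see [13, 15].

Second, let $S_n/q_n$ converge in law to a stable distribution with density $\phi$. Then $q_n$ is regularly varying with index $1/p$, and $\phi$ is continuous with $\phi(0)>0$. If $\xi$ is not carried by a coset of a lattice, Stone's theorem [14] states that, for each $\delta>0$,
$$\mathbb P(|S_n-x|\le\delta)=2\delta q_n^{-1}\big(\phi(x/q_n)+o(1)\big)\quad\text{uniformly in }x.$$

Fix $\delta\in(0,1/2)$, and set $\tau_s=\inf\{n\ge0:|S_n+s|\le\delta\}$ and $\chi_t=\inf\{n:|S_n|>t/8\}$.

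LEMMA 5.3. *There is $\varepsilon>0$ such that $\mathbb P(\tau_s<\chi_t)\ge1-\delta$ for all large $t$ and all $|s|\le\varepsilon t$.*

PROOF. Letting the walk stay put with probability $1/2$ does not change this probability. Since $\xi$ is nonarithmetic, we may therefore assume that Stone's theorem applies.

Take $n=n(t)$ with $q_n\sim\theta t$. The variables $\max_{k\le n}|S_k|/q_n$ are tight, so for small $\theta$ we have $\mathbb P(\chi_t\le n)\le\delta/2$ for large $t$. By the Markov property,
$$\mathbb P(\tau_s\le n)\ge\frac{\sum_{k\le n}\mathbb P(|S_k+s|\le\delta)}{\sup_{|x|\le\delta}\sum_{k\le n}\mathbb P(|S_k-x|\le\delta)}.$$
The denominator is asymptotic to $2\delta\phi(0)\sum_{1\le k\le n}q_k^{-1}$. The indices $k\ge\vartheta n$ carry a proportion $1-\vartheta^{1-1/p}+o(1)$ of the last sum. For these indices, $|s|/q_k\le(1+o(1))\,\varepsilon\theta^{-1}\vartheta^{-1/p}$. Choosing first $\vartheta$ and then $\varepsilon$ small makes the ratio at least $1-\delta/2$. $\square$

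PROOF OF THEOREM 2.3(c). If (2.6) holds, Karamata's theorem and the bound $U(t)=O(t)$ give (2.3), and hence (C).

Conversely, assume (C) and normalize $\nu$ by (2.3). We have
$$\mathbb E\chi_t\le\mathcal G\mathbf 1_{[0,t/4]}(t/8)\le U(t)V(t)=O(t^2),$$
so $\mathbb P(\chi_t>e^{t/8})\to0$. By Lemma 3.2(b) and subadditivity,
$$\mathbb P(\exists k\le\chi_t:\ \eta_k>t/2,\ \xi_k\le t/4)\le U(t)V(t)\,\mathbb P(\eta>t/2,\xi\le t/4)\to0.$$
Every step before time $\chi_t$ satisfies $|\xi_k|\le t/4$. Hence, for large $t$ and $|s|\le\varepsilon t$, with probability at least $1-2\delta$ we have $\tau_s<\chi_t$ and $\Delta_{\tau_s}\le e^{3t/4}$.

Write $\bar\nu(E)=\nu\{x:\log|x|\in E\}$ and fix $\ell>0$. On the event just described, $R_{\tau_s}$ maps $\{\log|x|\in t+s+[0,\ell]\}$ into $D=\{\log|x|\in t+[-2\delta,\ell+2\delta]\}$. As in [4, Lemma 3.2], invariance makes $\nu(R_n^{-1}D)$ a nonnegative martingale. Optional stopping gives
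$$\bar\nu(t+[-2\delta,\ell+2\delta])\ge(1-2\delta)\,\bar\nu(t+s+[0,\ell]).\tag{5.3}$$
Since the masses of annuli are bounded,
$$\int_0^{\varepsilon t}\bar\nu(t+s+[0,\ell])\,ds=\ell\,\big(F(t+\varepsilon t)-F(t)\big)+O(1)\sim\ell\,\big((1+\varepsilon)^{p\rho}-1\big)U(t).$$
Average (5.3) over $s\in[0,\varepsilon t]$, and let $t\to\infty$ and then $\varepsilon\to0$. This gives
$$\liminf_{t\to\infty}\frac{t}{U(t)}\,\bar\nu(t+[-2\delta,\ell+2\delta])\ge(1-2\delta)\,p\rho\,\ell .$$
Applying (5.3) with $(t+s,-s)$ in place of $(t,s)$, and averaging in the same way, gives
$$\limsup_{t\to\infty}\frac t{U(t)}\,\bar\nu(t+[0,\ell])\le\frac{p\rho\,(\ell+4\delta)}{1-2\delta}.$$
A bounded shift of $t$ does not affect the asymptotics of $U(t)/t$. Since $\delta$ and $\ell$ are arbitrary, (2.6) follows. $\square$

## 6. Proof of Theorem 2.4.

By (3.6) and its analogue for $S_L$, both ladder heights have finite mean. So $U(t)/t$ and $V(t)/t$ have finite positive limits. The main step is to show that boundedness on annuli already forces logarithmic growth.

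LEMMA 6.1. *If $\nu\ne0$ is an invariant Radon measure with $\sup_t\nu(D_t)<\infty$, then $\liminf_{t\to\infty} F(t)/t>0$.*

PROOF. Let $Q(t)=\sup_y\nu\{|x-y|\le e^t\}$. A ball of radius $e^t$ lies either in $\{|x|\le3e^t\}$ or in two consecutive annuli, so $F\le Q\le F+C$. Invariance gives $Q(t)\le\mathbb EQ(t-\xi)$.

If $Q$ were constant, $\nu$ would be a point mass, contrary to (2.2). Choose $t_1$ and $s_0>0$ with $Q(t_1+s_0)>Q(t_1)$, and put $q(s)=(Q(t_1+s)-Q(t_1))^+$. Then $q$ is nondecreasing and vanishes on $(-\infty,0]$. It satisfies $q\le Kq$ on $[0,\infty)$, and $q(s+r)\le q(s)+C(1+r)$ for $r\ge0$.

For $R>s_0$, let $\chi$ be the exit time of $s_0-S_n$ from $[0,R]$. By (3.3) and (3.4),
$$\mathbb E\chi\le U(s_0)V(R)\le CR,\qquad\mathbb P(s_0-S_\chi>R)\le U(s_0)/U(R)\le C/R.$$
Apply optional stopping to the submartingale $q(s_0-S_{n\wedge\chi})$, and distinguish whether the last jump exceeds $\varepsilon R$ in absolute value:
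$$0<q(s_0)\le\mathbb Eq(s_0-S_\chi)\le\frac CR\big(q(R)+1+\varepsilon R\big)+CR\,\mathbb E[|\xi|;|\xi|>\varepsilon R].$$
The last term tends to zero as $R\to\infty$, because $\mathbb E\xi^2<\infty$. Taking $\varepsilon$ small gives $\liminf q(R)/R>0$. $\square$

PROOF OF THEOREM 2.4. The expectation in (M) is at most $C\,\mathbb E[(1+\eta^+)(1+\eta^++\xi^-)]$, so (i) implies (ii). Lemma 3.2(a) gives (ii)$\Rightarrow$(iii), and Theorem 2.2 gives (iii)$\Rightarrow$(iv).

Assume (iv). Then $F(t)=O(t)$, and by Lemma 6.1 the hypotheses of Proposition 4.2 hold. By (3.7),
$$\infty>I\ge\mathbb E\big[U(\eta/4)\,V([\eta/2,\eta]);\ \eta>0,\ \xi\le\eta/4\big].$$
For large $s$ we have $U(s/4)V([s/2,s])\ge cs^2$. Hence $\mathbb E[(\eta^+)^2;\xi\le\eta/4]<\infty$. Since $\mathbb E[(\eta^+)^2;\xi>\eta/4]\le16\,\mathbb E\xi^2$, we obtain (i).

For the last assertion, (1.2) implies (iv), while (i) implies (1.2) by (ii) and Theorem 2.3(b). $\square$
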